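# Jump kernels and speed measures: classifying Markov processes with Siegmund and put–call duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all pairs of Feller martingales on a compact interval that are in put–call duality, with no regularity assumption. Equivalently, we classify all convexity-preserving Feller martingales. Their generators are sums of a generalized diffusion operator, whose speed measure may be singular, and an integral operator acting on $u''$ with a separately convex kernel. Duality transposes this kernel. We also describe all stochastically monotone Feller processes in natural scale, and show that for an arbitrary Feller process the existence of a Siegmund dual depends only on the jumps. Finally, we give a generator criterion for duality of every real order $k>1$.

## 1. Introduction and results

Markov processes $X,\hat X$ are *dual of order $k$* if
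$$E_x(X_t-y)_+^{k-1}=E_y(x-\hat X_t)_+^{k-1}.$$
Order 1 is Siegmund duality [S], and order 2 is put–call duality. Kolokoltsov [K2] introduced this scale with the aim of fully characterizing such processes by their generators.

### Previous results

- **Continuous paths.** Regular diffusions are classified by Feller's scale function and speed measure [IM].
- **Order 1.** Criteria for stochastic monotonicity are known for pure jump processes [Ch] and for Lévy-type processes [K1, W]. They start from a generator of prescribed form. For example, the basic theorem of [K1] assumes bounded continuous coefficients and that $C_c^2$ is a core. For general monotone Feller processes, [BF] constructs order-preserving couplings.
- **Order 2.** Put–call duality is known for local volatility models with Lévy jumps [AC, J]. Ekström and Tysk [ET1, ET2] characterize preservation of convexity by an infinitesimal condition, assuming $C^2$ coefficients, a non-degeneracy condition and finite jump intensity. For Lipschitz coefficients they give a sufficient condition. An abstract sufficient condition appears in [KS].
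- **Order $k$.** The paper [K2] computes dual generators for diffusions and bounded jump kernels with about $k$ derivatives.

These results test a given operator. To my knowledge, there is no description of all processes with jumps that have a dual. Lévy-type operators cannot provide one: even for diffusions, the domain need not contain the smooth functions, and the action on smooth functions need not determine the process.

### Only the jumps matter

Until Section 7, $X$ is a conservative càdlàg Feller process on $[0,1]$, with semigroup $P_t$, generator $L$ and resolvent $R_\lambda$.

Call $X$ **1-monotone** if $P_t$ preserves nondecreasing functions. By [S], this is equivalent to having a possibly killed Siegmund dual. Here $[0,1]$ can stand for any compact interval, such as $[-\infty,\infty]$.

Call $X$ **2-monotone** if it is a martingale and $P_t$ preserves continuous convex functions. A martingale with a put–call dual is 2-monotone, since $E_y(x-\hat X_t)_+$ is convex in $x$.

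A kernel $\nu$ with $\nu(x,\{x\})=0$ is a *jump kernel* of $X$ if
$$E_x\sum_{s\le t}F(X_{s-},X_s)=E_x\int_0^t\!\!\int F(X_s,z)\,\nu(X_s,dz)\,ds$$
for all $x,t$ and all Borel $F\ge0$ vanishing on the diagonal. To $\nu$ we associate its double tail (compare [CGMY]):
$$H(x,y)=\begin{cases}\int(z-y)_+\,\nu(x,dz),&x<y,\\ \int(y-z)_+\,\nu(x,dz),&x>y,\end{cases}\qquad H(x,x)=\sup_{y\ne x}H(x,y).$$
Consider the following conditions.

**(J1)** For every $y$, the function $x\mapsto\nu(x,[y,1])$ is finite and nondecreasing on $[0,y)$, and $x\mapsto\nu(x,[0,y])$ is finite and nonincreasing on $(y,1]$.

**(J2)** $\nu(0,\cdot)=\nu(1,\cdot)=0$, and for every $y\in(0,1)$ the function $H(\cdot,y)$ is finite and convex on $[0,y)$ and on $(y,1]$.

**Theorem A.** *Let $k\in\{1,2\}$ and let $X$ be any Feller process, assumed to be a martingale if $k=2$. Then $X$ is $k$-monotone if and only if it has a jump kernel satisfying (Jk).*

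### The classification

Put $I=(0,1)$ and $G(x,y)=(x\wedge y)(1-x\vee y)$. For a kernel $K$, write $K\mu(x)=\int_IK(x,y)\mu(dy)$ and $K^T(x,y)=K(y,x)$.

A **$k$-triple** $(\nu,\sigma,a)$ consists of:

- a kernel $\nu$ satisfying (Jk), with $\nu(0,\cdot)=\nu(1,\cdot)=0$;
- a finite measure $\sigma$ on $I$ with full support and finite energy, $\iint H\,d\sigma\,d\sigma<\infty$;
- a bounded Borel function $a\ge0$ on $I$.

Let $\mathcal U$ be the set of $u\in C[0,1]$ such that $u''=\gamma\sigma$ on $I$ with $\gamma$ bounded. For such $u$ and $\varepsilon\ge0$, put
$$A^\varepsilon u(x)=(a(x)+\varepsilon)\frac{du''}{d\sigma}(x)+\int_I H(x,y)\,u''(dy)$$
on $I$, and $A^\varepsilon u=0$ at the endpoints. Write $A=A^0$. Let $D(A)$ consist of those $u\in\mathcal U$ for which $Au$ agrees $\sigma$-a.e. with a function in $C_0(I)$.

The first term of $A$ is Feller's operator $\frac d{dm}\frac d{dx}$ with speed measure $m=\sigma/a$, which may be infinite. The second is the compensated jump operator. The Laplace transform of the corresponding Dupire equation is
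$$(a+\varepsilon)p+H^T(p\sigma)+\lambda G(p\sigma)=G(x,\cdot)\qquad\sigma\text{-a.e.}\tag{1}$$

For a martingale $X$, define
$$H_t(x,y)=\frac{E_x(X_t-y)_+-(x-y)_+}{t}=\frac{G(x,y)-P_tG(\cdot,y)(x)}t.$$
The two expressions agree because $(x-y)_+=x(1-y)-G(x,y)$. For the same reason, put–call duality of martingales means $P_tG(\cdot,y)(x)=\hat P_tG(x,\cdot)(y)$. Convergence of Feller processes will mean strong convergence of their semigroups.

**Theorem B.** *Let $k\in\{1,2\}$.*

1. *For every $k$-triple and all $\varepsilon,\lambda>0$ and $x\in I$, equation (1) has a unique bounded solution $p$. There is a $k$-monotone Feller martingale $X^\varepsilon$ with $R_\lambda^\varepsilon(x,\cdot)=p\sigma$ on $I$.*
2. *Every sequence $\varepsilon\to0$ has a subsequence along which $X^\varepsilon$ converges to a $k$-monotone Feller martingale. Each limit has the prescribed jump rates: $H_t(x,y)\to H(x,y)$ as $t\to0$, for all $y\neq x$ and all $x$ outside a countable set. This set is empty if $k=2$.*
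3. *Conversely, every $k$-monotone Feller martingale equals $\lim_{\varepsilon\to0}X^\varepsilon$ for some $k$-triple.*

For $k=1$, the martingale assumption says that $X$ is in natural scale. The theorem therefore covers every monotone Feller process that has a continuous, strictly increasing harmonic function.

**Theorem C (all put–call dual pairs).**

1. *For every 2-triple, the limit $X=\lim_{\varepsilon\to0}X^\varepsilon$ exists, and its generator extends $(A,D(A))$.*
2. *$H^T$ is the double tail of a kernel $\hat\nu$ satisfying (J2). The processes of $(\nu,\sigma,a)$ and $(\hat\nu,\sigma,a)$ are put–call dual.*
3. *Every put–call dual pair of Feller martingales arises in this way. The triple can be chosen so that the two generators are exactly the closures of $A$ and $\hat A$.*
4. *The process determines $H$, and it is self-dual if and only if $H=H^T$. Among triples with $\inf a>0$, it also determines the speed measure $\sigma/a$.*

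For example, let $H(x,y)=G(x,y)|x-y|^{1-\alpha}$ with $1<\alpha<2$. Take any bounded $a\geq0$ and any finite $\sigma$ of full support and finite $(\alpha-1)$-Riesz energy, possibly singular. This gives a self-dual martingale with stable-like jumps.

Section 6 transfers Theorem C to prices in $[0,\infty)$ and solves a calibration problem. Section 7 treats real orders $k>1$ on $\mathbb R$ (Theorem D).

**Scope.** The pair $(\sigma,a)$ is not unique in general. For an arbitrary 1-triple, I prove convergence only along subsequences. Unlike Theorems A–C, Theorem D assumes a Lévy-type generator. Orders $k<1$ are not treated.

## 2. Proof of Theorem A

**Lemma 1.** *If $\varphi,\psi\in C[0,1]$ have disjoint supports, then*
$$\int_0^TE_x\big[\varphi(X_s)\,h^{-1}P_h\psi(X_s)\big]ds\;\longrightarrow\;E_x\sum_{s\le T}\varphi(X_{s-})\psi(X_s)\qquad(h\to0),$$
*and the left side is bounded for $h\in(0,1]$.*

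*Proof.* The left side is $E_xZ_h$, where $Z_h=h^{-1}\int_0^T\varphi(X_s)\psi(X_{s+h})ds$. Along each càdlàg path, $Z_h$ converges to the sum on the right.

Let $n$ be the number of passages from $\operatorname{supp}\varphi$ to $\operatorname{supp}\psi$ during $[0,T+1]$. Since $Z_h$ is an average of sums over grids of mesh $h$, we have $|Z_h|\le\|\varphi\|\|\psi\|n$. Choose $u\in D(L)$ with $u\le0$ on $\operatorname{supp}\varphi$ and $u\ge1$ on $\operatorname{supp}\psi$. Dynkin's formula, summed over the successive passages, gives $E_xn\le2\|u\|+(T+1)\|Lu\|$. Dominated convergence applies. ∎

### Necessity

Let $X$ be $k$-monotone and put $w_y(z)=(z-y)_+$. Then $P_hw_y$ is nondecreasing. For $k=2$ this holds because it is convex, nonnegative and zero at $0$.

For $x<y$, apply Lemma 1 with $\psi=w_y$ and $\varphi\ge0$ supported in $(x,y)$, starting from a point where $\varphi>0$. This gives $\sup_{h\le1}h^{-1}P_hw_y(x)<\infty$. The symmetric statements hold for $(y-\cdot)_+$.

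Apply Helly's theorem for all rational $y$. We obtain $h_n\to0$ such that, for every $x$, the measures $h_n^{-1}P_{h_n}(x,\cdot)$ converge vaguely on $[0,1]\setminus\{x\}$ to a measure $\nu(x,\cdot)$. Their masses at distance at least $\delta>0$ from $x$ are bounded uniformly in $x$ and $n$.

By Lemma 1, the jump kernel identity holds for $F=\varphi\otimes\psi$ with disjoint supports, and hence for all $F$. Monotonicity or convexity of $P_hw$ passes to $\nu w$ outside the support of $w$. This gives (J2) with $w=w_y$, and (J1) by letting continuous nondecreasing $w$ decrease to $1_{[y,1]}$. Downward jumps are symmetric.

### Sufficiency

We use an envelope argument in the spirit of [ALL], with Dynkin's characteristic operator in place of a differential operator. For a starting point $x$, put
$$\tau=r\wedge\inf\{t:|X_t-x|>r\},\qquad \mathcal D_rw(x)=\frac{E_xw(X_\tau)-w(x)}{E_x\tau}.$$
Then $\mathcal D_ru(x)\to Lu(x)$ as $r\to0$ for $u\in D(L)$. If $w\ge0$ vanishes near $x$ and $\nu w$ is bounded near $x$, then for small $r$ optional stopping gives
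$$\mathcal D_rw(x)=\frac1{E_x\tau}E_x\int_0^\tau\nu w(X_s)\,ds.\tag{2}$$

Let $f$ be continuous, and nondecreasing ($k=1$) or convex ($k=2$). It suffices to show that $u=\lambda R_\lambda f$ has the same property. Note that $Lu=\lambda(u-f)$.

*Case $k=1$.* Put $v(z)=\min_{[z,1]}u$. Suppose $u-v$ has a positive maximum at $x$, and choose $x'>x$ with $u(x')=v(x)$. Then $u-v$ attains its minimum $0$ at $x'$. Moreover $v=v(x)+w_+-w_-$, where $w_+$ is nondecreasing and vanishes on $[0,x']$, and $w_-$ is nonincreasing and vanishes on $[x,1]$.

Fix $c\in(x,x')$ and $\eta>0$. For small $r$, (2) and (J1) give
$$\mathcal D_ru(x)\le\mathcal D_rv(x)\le\nu w_+(c)-\nu(w_--\eta)_+(c).$$
Let $r\to0$ and then $\eta\to0$. Together with the symmetric argument at $x'$, this yields
$$Lu(x)\le\nu w_+(c)-\nu w_-(c)\le Lu(x').$$
But $u(x)>u(x')$ and $f(x)\le f(x')$, so $Lu(x)>Lu(x')$. Hence $u=v$.

*Case $k=2$.* Let $v$ be the convex envelope of $u$. Suppose $u-v$ has a positive maximum at $x$. Let $(\alpha,\beta)$ be the component of $\{u>v\}$ containing $x$, and write $x=\theta\alpha+(1-\theta)\beta$. Then $v=\ell+w$, where $\ell$ is affine and $w\ge0$ is convex and vanishes on $[\alpha,\beta]$. Since $X$ is a martingale, $\mathcal D_r\ell=0$.

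The function $(w-\eta)_+$ is a positive mixture of functions $(\cdot-y)_+$ and $(y-\cdot)_+$ vanishing near $[\alpha,\beta]$. By (J2), $N_\eta=\nu(w-\eta)_+$ is finite, convex and continuous on a relative neighbourhood of $[\alpha,\beta]$. Likewise $\nu w$ is continuous on $(\alpha,\beta)$.

Since $u-v$ is minimal at $\alpha$ and $\beta$, (2) gives $Lu\ge N_\eta$ at these two points. At $x$ it gives
$$Lu(x)\le\nu w(x)=\lim_{\eta\to0}N_\eta(x)\le\theta Lu(\alpha)+(1-\theta)Lu(\beta).$$
This contradicts $Lu=\lambda(u-f)$, because $u(x)$ lies strictly above its chord and $f$ is convex. ∎

## 3. Properties of the kernel $H$

A *tent at $x$* is a function $I\to[0,\infty]$ that is finite and convex on $(0,x)$ and on $(x,1)$, tends to $0$ at both endpoints, and is maximal at $x$. To the right of $x$, a tent has the form $y\mapsto\int_{(x,1]}(z-y)_+\,n(dz)$ with $n\ge0$. The symmetric statement holds on the left.

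Let $\nu$ be as in a $k$-triple. Each row $H(x,\cdot)$ is a tent at $x$. Each column $H(\cdot,y)$ is *unimodal*: nondecreasing on $(0,y]$ and nonincreasing on $[y,1)$. Away from $y$ this follows from (Jk). At $y$, use $H(x,y')\le H(y,y')\le H(y,y)$ for $x<y<y'$ and let $y'\downarrow y$.

If $k=2$, the columns are tents too. The same argument then shows that the row and column through a diagonal point have the same off-diagonal supremum. The representation of tents therefore shows that $H^T$ is the double tail of a kernel $\hat\nu$ satisfying (J2).

**Lemma 2.** *There are bounded double tails $H^{(n)}\uparrow H$ of kernels in the same class.*

*Proof.* For $k=1$, truncate the tails $\nu(x,[z,1])$, $z>x$, and $\nu(x,[0,z])$, $z<x$, at height $n$. For $k=2$ and $x<y$, take $H((1-\delta)x,(1-\delta)y+\delta)$ with $\delta=1/(n+1)$, and proceed symmetrically for $x>y$. Monotonicity of rows and columns gives boundedness and monotone convergence. ∎

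**Lemma 3.** *Let $K$ be a bounded Borel kernel with tent rows and unimodal columns. Let $\sigma$ be a finite measure on $I$, let $\lambda>0$, and let $c$ be a Borel function with $0<\inf c\le\sup c<\infty$. Then*
$$T\gamma=c\gamma+(K+\lambda G)(\gamma\sigma)$$
*is invertible on $L^2(\sigma)$. For each $f\in C[0,1]$ there is a unique $u\in\mathcal U$, with $u''=\gamma\sigma$, such that*
$$\lambda u-c\gamma-K(\gamma\sigma)=f\quad\sigma\text{-a.e.},\qquad\lambda u=f\ \text{ at }0,1.$$
*If $f\ge0$, then $u\ge0$.*

*Proof.* We first show that if $u\in\mathcal U$ has a global minimum at $x\in I$ and $\kappa$ is a bounded tent at $x$, then
$$\int\kappa\,du''\ge0.\tag{3}$$
Indeed,
$$\int_{(x,1)}\kappa\,du''=\int\big[u(z)-u(x)-u'(x+)(z-x)\big]n(dz)\ge-\kappa(x+)u'(x+).$$
Similarly, the integral over $(0,x)$ is at least $\kappa(x-)u'(x-)$. The point $x$ contributes $\kappa(x)(u'(x+)-u'(x-))$. The sum is nonnegative, since $u'(x-)\le0\le u'(x+)$ and $\kappa(x)\ge\kappa(x\pm)$.

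Let $\ell$ be the affine function agreeing with $f$ at $0$ and $1$. The problem is equivalent to $u=\ell/\lambda-G(\gamma\sigma)$ with $T\gamma=\ell-f$. Any $L^2$ solution has a bounded version satisfying this equation everywhere.

Suppose $f\ge0$ but $\min u<0$, and let $x\in I$ be the leftmost minimum point. We have $c\gamma\le\psi$, where $\psi=\lambda u-K(\gamma\sigma)$.

If $\sigma\{x\}>0$, then (3) gives $\psi(x)<0$. Thus $u''\{x\}<0$, which is impossible at a minimum.

If $\sigma\{x\}=0$, unimodality gives one-sided limits $K(x\pm,y)$ for $y\ne x$. As functions of $y$, these extend to bounded tents at $x$. By dominated convergence and (3), $\psi(x\pm)<0$. So $u$ is concave near $x$, and hence constant near $x$. This contradicts the choice of $x$.

Thus $u\ge0$. Taking $f=0$ and applying this to $\pm u$ shows that $T$ is injective. Since $T$ is an invertible operator plus a Hilbert–Schmidt operator, it is invertible. ∎

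**Lemma 4.** *If $\sigma$ is finite and has finite energy, then $\iint H\,d\mu\,d\mu\ge0$ for every signed measure $\mu=\gamma\sigma$ with $\gamma$ bounded.*

*Proof.* By Lemma 2 we may assume that $H$ is bounded.

For $k=2$, apply Lemma 3 to $K=H+H^T$ and constant $c$. The compact self-adjoint operator with kernel $K+\lambda G$ then has no negative eigenvalue. Let $\lambda\to0$.

For $k=1$, put $\phi_z(x)=\nu(x,[z,1])1_{x<z}$. The kernel $S_+(x,y)=\int_0^1\phi_z(x)\wedge\phi_z(y)\,dz$ is positive semidefinite. It equals $H(x,y)$ for $x<y$, and it is at most $H$ on the diagonal. Define $S_-$ in the same way from the downward jumps. Then $H+H^T-S_+-S_-$ is nonnegative and vanishes off the diagonal, so it is positive semidefinite too. ∎

Given a triple, a *test measure* is a probability measure $\mu$ with compact support in $I$, bounded density with respect to $\sigma$, and $H\mu$ bounded on $I$.

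**Lemma 5.** *Every Borel set of positive $\sigma$-measure carries a test measure. The affine functions and the functions $G\mu$, with $\mu$ a test measure, span a dense subspace of $C[0,1]$.*

*Proof.* Since $H\sigma<\infty$ $\sigma$-a.e., the set contains a compact $B$ with $\sigma(B)>0$ on which $H\sigma\le C$. Compare any point with the nearest points of $B$ on its two sides. Unimodality gives $H(1_B\sigma)\le2C$ everywhere. Since $\sigma$ has full support, test measures approximate each $\delta_y$, which gives the second claim. ∎

## 4. Construction: Theorem B(1) and B(2)

**Step 1: bounded $H$.** Apply Lemma 3 with $K=H$ and $c=a+\varepsilon$, and put $R_\lambda f=u$. The operator $\lambda R_\lambda$ is positive and fixes affine functions.

Equation (1) reads $T^*p=G(x,\cdot)$, so it has a solution in $L^2(\sigma)$. If $u=-G(\gamma\sigma)$ with $\gamma$ bounded, then
$$\int(\lambda u-A^\varepsilon u)\,p\,d\sigma=-\int(T\gamma)\,p\,d\sigma=-\int\gamma\,G(x,\cdot)\,d\sigma=u(x).$$
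Hence $R_\lambda(x,\cdot)=p\sigma$ on $I$. In particular $p\ge0$, and then (1) gives $p\le1/\varepsilon$. The same computation gives
$$R_\lambda(\lambda u-A^\varepsilon u)=u\qquad(u\in\mathcal U).\tag{4}$$

Identity (4) implies the resolvent equation and the bound $\|\lambda R_\lambda u-u\|\le\|A^\varepsilon u\|/\lambda$. By Lemma 5 and the Hille–Yosida theorem, $R_\lambda$ is the resolvent of a Feller martingale. Inverting the Laplace transform in (4) gives $P_hu-u=\int_0^hP_sA^\varepsilon u\,ds$.

Let $\psi\in\mathcal U$ vanish on a relatively open interval containing $\operatorname{supp}\varphi$. On that interval, $A^\varepsilon\psi=\nu\psi$ by Taylor's formula. The left side in Lemma 1 is therefore
$$E_x\int_0^T\varphi(X_s)\,\frac1h\int_0^hA^\varepsilon\psi(X_{s+r})\,dr\,ds\;\longrightarrow\;E_x\int_0^T\varphi(X_s)\,\nu\psi(X_s)\,ds.$$
Such $\psi$ uniformly approximate all functions $(\cdot-y)_+$ and $(y-\cdot)_+$ that vanish near the closure of the interval. Thus $\nu$ is a jump kernel, and the process is $k$-monotone by Theorem A.

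**Step 2: compactness.** For a $k$-monotone martingale, $\lambda R_\lambda(\cdot-y)_+$ is nondecreasing and $\lambda R_\lambda(y-\cdot)_+$ is nonincreasing. Their difference is $x-y$, so both are 1-Lipschitz. Every sequence of such resolvents therefore has a subsequence converging strongly for all $\lambda$.

Let $u=-G\mu$ with $\mu$ a test measure. Whenever (4) holds,
$$\|\lambda R_\lambda u-u\|\le C_u/\lambda,$$
uniformly over bounded $\varepsilon$ and over kernels dominated by $H$. This bound passes to the limit. By Lemma 5, each limit is the resolvent of a $k$-monotone Feller martingale. The semigroups converge by the Trotter–Kato theorem.

**Step 3: general $H$.** Fix $\varepsilon$ and apply Step 2 to the kernels $H^{(n)}$ of Lemma 2. Along the resulting subsequence, the densities $p_n\in[0,1/\varepsilon]$ converge weak\* to the density $p$ of the limit resolvent.

For bounded $\chi$, finite energy gives $H^{(n)}(\chi\sigma)\to H(\chi\sigma)$ in $L^1(\sigma)$. We can therefore pass to the limit in (1) tested against $\chi$. So $p$ solves (1). It is the only bounded solution: multiply the equation for a difference of solutions by that difference, and use Lemma 4. This proves B(1).

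Identity (4) remains valid for $R^\varepsilon_\lambda$ by Fubini's theorem. Step 2 then gives the compactness statement in B(2).

**Step 4: jump rates.** Let $x\in I$ be a continuity point of $H(\cdot,y)$ for every $y\ne x$. By monotonicity and continuity of the rows, it suffices to check rational $y$. So only countably many $x$ are excluded, and none if $k=2$.

Let $u=-G\mu$, where $\mu$ is a test measure whose support avoids $x$. For $\varepsilon\le1$, the functions $A^\varepsilon u$ are uniformly bounded. Near $x$ they equal $H\mu$, which is continuous at $x$. Choose $\varphi_\pm\in C[0,1]$, independent of $\varepsilon$, with $\varphi_-\le A^\varepsilon u\le\varphi_+$ and $\varphi_\pm(x)=H\mu(x)$.

By (4), every limit process satisfies
$$R_\lambda\varphi_-\le\lambda R_\lambda u-u=LR_\lambda u\le R_\lambda\varphi_+.$$
Apply $\lambda\int_0^tP_s\,ds$ and let $\lambda\to\infty$ to get
$$\int_0^tP_s\varphi_-\,ds\le P_tu-u\le\int_0^tP_s\varphi_+\,ds.$$
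Hence $H_t\mu(x)\to H\mu(x)$ as $t\to0$. The function $H_t(x,\cdot)$ is monotone on each side of $x$. Taking $\mu$ supported just to the left and just to the right of $y$ gives $H_t(x,y)\to H(x,y)$. ∎

## 5. Recovering the speed measure

### Proof of Theorem B(3)

Let $X$ be a $k$-monotone Feller martingale, and take $\nu$ and $h_n$ from Section 2. Then $H_{h_n}\to H$ off the diagonal, boundedly on each set $\{|x-y|\ge\delta\}$. Also, $H_t$ is the double tail of $t^{-1}P_t$ with its diagonal removed. This kernel satisfies (Jk), so Lemma 4 applies to $H_t$.

As in the Beurling–Deny decomposition, the local part will appear as mass concentrating on the diagonal. Lemma 4 replaces the symmetry used there.

For bounded Borel $\varphi$, let $\pi_\varphi$ be the restriction to $I$ of $\int_0^1\varphi(x)R_1(x,\cdot)\,dx$. Put $\rho=\pi_1$. Then $|\pi_\varphi|\le\|\varphi\|\rho$. The measure $\rho$ has full support because $R_1$ is positive and injective on $C[0,1]$. We have
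$$H_t^T\pi_\varphi(y)=\int_0^1\varphi(x)\,\frac{1-P_t}{t}R_1G(\cdot,y)(x)\,dx.$$
Since $LR_1=R_1-1$, it follows that
$$|H_t^T\pi_\varphi|\le\|\varphi\|,\qquad H_t^T\pi_\varphi\to G(\varphi\,dx)-G\pi_\varphi\quad(t\to0).\tag{5}$$

Take $\sigma=\rho$ and write $\mathcal E_t(\mu)=\iint H_t\,d\mu\,d\mu$. By (5), for all Borel $B$,
$$\sigma\ge\rho,\qquad\sigma(I)\le2,\qquad\mathcal E_t(1_B\sigma)\le2\sigma(B).\tag{6}$$
The constants leave room for a second choice of $\sigma$ below.

Put $M_t(dx,dy)=H_t(x,y)\sigma(dx)\sigma(dy)$. The form $\mathcal E_t$ is nonnegative, so the Cauchy–Schwarz inequality for its symmetric part gives
$$M_t(B\times I)+M_t(I\times B)\le2\,\mathcal E_t(1_B\sigma)^{1/2}\mathcal E_t(\sigma)^{1/2}\le6\,\sigma(B)^{1/2}.\tag{7}$$

Hence a subsequence of $M_{h_n}$ converges weakly on $I^2$ to a finite measure $M$. The bound (7) holds for $M$, first for open $B$ and then for all $B$ by regularity. By Lusin's theorem and (7), the convergence extends to test functions $p(x)\chi(y)$ with $p$ and $\chi$ merely bounded and Borel.

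Off the diagonal, $M=H\,\sigma\otimes\sigma$. On the diagonal, $\sigma\otimes\sigma$ is purely atomic. Since $H_t(x,x)\ge H_t(x,y)$ for all $y$, along the subsequence we have
$$M\{(x,x)\}\ge\limsup H_{h_n}(x,x)\,\sigma\{x\}^2\ge H(x,x)\,\sigma\{x\}^2.$$
Thus $\sigma$ has finite energy, and $M-H\,\sigma\otimes\sigma$ is a nonnegative measure on the diagonal. By (7), its projection to $I$ is $a\sigma$ for some $a\ge0$.

Write $\pi_\varphi=p\sigma$, with $p$ bounded. Pass to the limit in $\iint p(x)\chi(y)\,dM_{h_n}$ and use (5). This gives
$$ap+H^T\pi_\varphi+G\pi_\varphi=G(\varphi\,dx)\qquad\sigma\text{-a.e.}\tag{8}$$
Taking $\varphi=1$ gives $a\,d\rho/d\sigma\le1$. Thus $a$ can be chosen bounded, and $(\nu,\sigma,a)$ is a $k$-triple.

It remains to show that this triple determines $X$. Define $\pi_\varphi^\varepsilon=p^\varepsilon\sigma$ from $X^\varepsilon$ in the same way. By (1), $p^\varepsilon$ is bounded and satisfies (8) with $a+\varepsilon$ in place of $a$. So $q=p^\varepsilon-p$ satisfies
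$$(a+\varepsilon)q+(H^T+G)(q\sigma)=-\varepsilon p.$$
Multiply by $q$, integrate, and apply Lemma 4. With norms in $L^2(\sigma)$,
$$\int_0^1|G(q\sigma)'|^2dx=\int q\,G(q\sigma)\,d\sigma\le\varepsilon\|p\|\|q\|-\varepsilon\|q\|^2\le\frac\varepsilon4\|p\|^2.$$
Hence $G\pi^\varepsilon_\varphi\to G\pi_\varphi$ for every $\varphi$. Every subsequential limit of $X^\varepsilon$ therefore has the same functions $R_1G(\cdot,y)$ as $X$, and so equals $X$. ∎

### Proof of Theorem C

*Parts 1 and 2.* Section 3 showed that $(\hat\nu,\sigma,a)$ is a 2-triple. Write $\hat R_\lambda^\varepsilon(y,\cdot)=q\sigma$ on $I$, and put $u=G(q\sigma)$. Equation (1) for the transposed triple says that $(\lambda-A^\varepsilon)u=G(\cdot,y)$. By (4),
$$R_\lambda^\varepsilon G(\cdot,y)(x)=u(x)=\hat R_\lambda^\varepsilon G(x,\cdot)(y).$$
So $X^\varepsilon$ and $\hat X^\varepsilon$ are dual.

If $0<\varepsilon'<\varepsilon$, then
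$$(\lambda-A^{\varepsilon'})u=G(\cdot,y)-(\varepsilon-\varepsilon')q\le G(\cdot,y).$$
Applying (4) again gives $R^\varepsilon_\lambda G(\cdot,y)\le R^{\varepsilon'}_\lambda G(\cdot,y)$. By this monotonicity, all subsequential limits coincide. Duality passes to the limit.

For $u\in D(A)$ with $u''=\gamma\sigma$, (4) reads $u=R^\varepsilon_\lambda(\lambda u-Au-\varepsilon\gamma)$. Letting $\varepsilon\to0$ shows that $u\in D(L)$ and $Lu=Au$.

*Part 3.* Given a dual pair, define $\hat\pi_\varphi$ and $\hat\rho$ from $\hat X$. Duality gives $\hat H_t=H_t^T$, so $H_t\hat\rho\le1$ by (5). Nonnegativity of $\mathcal E_t$ gives $\mathcal E_t(\mu+\mu')\le2\mathcal E_t(\mu)+2\mathcal E_t(\mu')$. Hence (6) holds for $\sigma=\rho+\hat\rho$.

Repeat the preceding proof with this $\sigma$. The same measure $M$ yields both (8) and
$$a\,\frac{d\hat\pi_\varphi}{d\sigma}+H\hat\pi_\varphi+G\hat\pi_\varphi=G(\varphi\,dx)\qquad\sigma\text{-a.e.}$$
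Adding the two equations for $\varphi=1$ gives $a\le2$. As before, $X$ is the process of this triple.

The last display says that $G\hat\pi_\varphi\in D(A)$ and $(1-A)G\hat\pi_\varphi=G(\varphi\,dx)$. Affine functions also lie in $D(A)$, so $1-A$ has dense range. Since $A\subset L$, the closure of $A$ is $L$. The same holds for $\hat A$.

*Part 4.* Theorem B(2) determines $H$. If $X$ is self-dual, then $H_t$, and hence $H$, is symmetric. The converse follows from part 2.

Suppose $\inf a>0$, and fix $0<\varepsilon_0<\inf a$. Apply B(1) to $(\nu,\sigma,a-\varepsilon_0)$ with $\varepsilon=\varepsilon_0$. This gives a bounded solution $p$ of (1) for the original triple with $\varepsilon=0$. Then $G(p\sigma)\in D(\hat A)$, and parts 1 and 2 show that $p\sigma=R_\lambda(x,\cdot)$ on $I$.

Consequently (8) holds, and $\rho=h\,\sigma/a$, where $h=G(dx)-G\rho-H^T\rho$ depends only on $X$. It suffices to show that $\sigma\ll\rho$.

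Otherwise, a $\rho$-null set carries a test measure $\gamma\sigma$ for the transposed triple. Approximate the bounded function $a\gamma+(H^T+G)(\gamma\sigma)$ in $L^2(\sigma)$ by functions $G(\varphi_n\,dx)$. By (8), Lemma 4 and $\inf a>0$, we get $d\pi_{\varphi_n}/d\sigma\to\gamma$ in $L^2(\sigma)$. But these densities vanish on the null set, a contradiction. ∎

## 6. Two consequences

For processes on $[0,\infty)$, consider the relation
$$E_s(S_t\wedge r)=E_r(s\wedge\hat S_t).\tag{9}$$
When $S$ is a martingale, this is exactly put–call duality. It also makes sense for strict local martingales.

**Corollary 6.** *Pairs of stochastically continuous Markov semigroups on $[0,\infty)$ satisfying (9) correspond bijectively, by a change of numéraire, to the pairs in Theorem C.*

*Proof.* Letting $r\to\infty$ in (9) gives $E_sS_t\le s$. Take the Doob transform of $S$ by $1+s$, use the coordinate $x=s/(1+s)$, and send the missing mass to the absorbing point $1$. The resulting process satisfies $E_x(1-X_t)=1-x$. Transform $\hat S$ in the same way.

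With $y=r/(1+r)$, we have
$$G(x,y)=\frac{s\wedge r}{(1+s)(1+r)}.$$
So (9) becomes $P_tG(\cdot,y)(x)=\hat P_tG(x,\cdot)(y)$. The right side is continuous in $x$. Together with stochastic continuity, this shows that $P_t$ is Feller, and likewise $\hat P_t$. The inverse map is the Doob transform by $1-x$. ∎

Cox, Hobson and Obłój [CHO] realize a given law by a diffusion at an exponential time. For laws of full support on $[0,1]$, we can say exactly which jumps may also be prescribed.

**Corollary 7.** *Let $\nu$ satisfy (J2), and let $\pi$ be a probability measure on $[0,1]$ with full support and mean $x_0$. A 2-monotone process with jump rates $H$ and $R_1(x_0,\cdot)=\pi$ exists if and only if*
$$H^T\pi+G\pi\le G(x_0,\cdot)\quad\text{on }I.$$

*Proof.* For such a process, $H_t^T\pi\to G(x_0,\cdot)-G\pi$ as in (5). Fatou's lemma gives the inequality.

Conversely, take $\sigma=\pi|_I$ and $a=G(x_0,\cdot)-G\pi-H^T\pi$. This gives a 2-triple with $G\pi\in D(\hat A)$ and $(1-\hat A)G\pi=G(x_0,\cdot)$. By duality, $R_1G(\cdot,y)(x_0)=G\pi(y)$ for all $y$. Hence $R_1(x_0,\cdot)=\pi$. ∎

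## 7. Every real order $k>1$

On $\mathbb R$, consider
$$Lu(x)=a(x)u''(x)+b(x)u'(x)+\int\Big[u(x+z)-u(x)-\frac{z\,u'(x)}{1+z^2}\Big]N(x,dz).$$
Assume that $a\ge0$ and $b$ are bounded and continuous. Assume also that, for some $\theta>0$, the measures $(z^2\wedge1)(1+e^{\theta z})N(x,dz)$ are uniformly bounded, uniformly tight on $\mathbb R\setminus\{0\}$, and weakly continuous in $x$.

For $s>0$, put $D^{-s}g(x)=\Gamma(s)^{-1}\int(x-y)_+^{s-1}g(y)\,dy$. Put $D^k=D^nD^{k-n}$ for an integer $n>k$. The following condition says that the formal dual has nonnegative jump rates.

**(M$_k$)** For every $0\le g\in C_c^\infty$, the distribution $D^kLD^{-k}g$ is nonnegative outside $\operatorname{supp}g$.

**Theorem D.** *Let $k>1$ be real. If the martingale problem for $(L,C_c^\infty)$ is well posed, then its solution has a Markov dual of order $k$ if and only if (M$_k$) holds. If $k\ge3$, then (M$_k$) itself implies well-posedness.*

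The last assertion fails for $k=2$, as Girsanov's example $(|x|^{1/2}\wedge1)D^2$ shows.

*Proof.* Rescale so that $\theta=4$. We use the following standard consequences of the assumptions (see [EK]). Solutions started at $x$ satisfy $Ee^{sX_t}\le e^{sx+Ct}$ for $0\le s\le4$, and the laws of $X-x$ are tight. Dynkin's formula holds for $C^2$ functions that, together with two derivatives, are $O(1+e^{3x})$.

**Necessity.** Put $f=D^{-k}g$. Duality gives $D^kP_tf\ge0$. So $D^k(P_tf-f)/t\ge0$ outside $\operatorname{supp}g$. Let $t\to0$, using domination by $Ce^{2x}$.

Now assume (M$_k$).

**Step 1: regularization.** Following Krylov's method of shaking the coefficients [Kr], mollify $a,b,N$ in $x$ at scale $\varepsilon\le1$, and add $\varepsilon D^2$. Call the result $L_\varepsilon$. It satisfies (M$_k$), because this condition is preserved by translations and positive mixtures, and holds for $D^2$.

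Let $\mathcal S_s=e^{sx}C_b^\infty$. For $0<s<4$, the operators $D^{\pm k}$, $L_\varepsilon$ and $B=D^kL_\varepsilon D^{-k}$ act continuously on $\mathcal S_s$.

There is $\lambda_0$, independent of $\varepsilon$, such that $\lambda-L_\varepsilon$ is invertible on $\mathcal S_0$ and $\mathcal S_2$ for $\lambda>\lambda_0$. Indeed, conjugation by $e^{sx}$ gives an operator $\tilde L$ of the same form plus a bounded potential. The maximum principle gives $(\lambda-\lambda_0)\|u\|\le\|(\lambda-\tilde L)u\|$. By tightness at $z=0$, the terms other than the second-order one are bounded by $\delta\|u''\|+C_\delta\|u\|$, for any $\delta>0$. Hence
$$\|u\|_{C_b^2}\le C_{\varepsilon,\lambda}\|(\lambda-\tilde L)u\|.$$
The method of continuity, starting from $D^2$, gives solutions with two bounded uniformly continuous derivatives. Difference quotients give smoothness.

In particular, the martingale problem for $L_\varepsilon$ is well posed. Write $P_t^\varepsilon$ for its semigroup.

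**Step 2: a minimum principle.** We claim that if $0\le g\in\mathcal S_1+\mathcal S_3$ and $g(x_0)=0$, then $Bg(x_0)\ge0$.

Let $\psi_r$ be $g$ times a smooth cutoff at scale $r$ around $x_0$. Condition (M$_k$) gives $B(g-\psi_r)(x_0)\ge0$, after cutting off at infinity and taking the limit in $\mathcal S_{1/2}+\mathcal S_{7/2}$.

The functions $\psi_r$ are bounded in $C^2$ and their supports shrink to $x_0$. Therefore $\|D^{-s}\psi_r\|_*\to0$ for every $s\ge1$, where $\|w\|_*=\sum_{j\le2}\sup_x e^{-x}|w^{(j)}(x)|$.

Put $n=\lfloor k\rfloor+1$ and expand the coefficients at $x_0$:
$$L_\varepsilon=\sum_{j<n}\frac{(x-x_0)^j}{j!}L^{(j)}+\mathcal R,\qquad|\mathcal Rw(x)|\le C|x-x_0|^ne^x\|w\|_*.$$
The operators $L^{(j)}$ have constant coefficients, so they commute with fractional derivatives. Leibniz's rule for polynomial factors gives
$$B\psi_r(x_0)=\sum_{j<n}\binom kjL^{(j)}D^{-j}\psi_r(x_0)+\frac1{\Gamma(-k)}\int_0^\infty t^{-k-1}\,\mathcal RD^{-k}\psi_r(x_0-t)\,dt.$$
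The last term is absent for integer $k$. As $r\to0$, every term except $j=0$ tends to zero. That term is nonnegative, since $\psi_r\ge0=\psi_r(x_0)$. This proves the claim.

**Step 3: positivity.** We use a barrier argument like that of [ET1]. Let $0\le g_0\in\mathcal S_2$, and put $g=D^k(\lambda-L_\varepsilon)^{-1}D^{-k}g_0$. Then $(\lambda-B)g=g_0$.

The function $\Psi=e^x+e^{3x}$ satisfies $B\Psi\le C\Psi$, and $g/\Psi\to0$ at $\pm\infty$. If $g$ is negative somewhere, then for some $c>0$ the function $g+c\Psi$ is nonnegative and vanishes at a point $x_0$. Step 2 gives
$$0\le B(g+c\Psi)(x_0)\le c(C-\lambda)\Psi(x_0),$$
which is false for $\lambda>C$.

So for large $\lambda$ the resolvent preserves $\{u\in\mathcal S_2:D^ku\ge0\}$. The distributional inequality $D^ku\ge0$ survives pointwise limits dominated by a multiple of $e^{2x}$. Iterating the resolvent gives
$$D^kP_t^\varepsilon D^{-k}g\ge0\qquad(0\le g\in C_c^\infty).\tag{10}$$

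**Step 4: the dual.** As $\varepsilon\to0$, the processes are tight, and their limit points solve the martingale problem for $L$. Under well-posedness, (10) passes to $P_t$. Letting $g\to\delta_y$ shows that the continuous function $F(x)=E_x(X_t-y)_+^{k-1}$ satisfies $D^kF\ge0$.

Since $F=O(e^{2x})$, mollification shows that $F=D^{-k}D^kF$. Thus
$$F(x)=\int(x-w)_+^{k-1}\,Q_t(y,dw)$$
for a unique nonnegative measure $Q_t(y,\cdot)$, which depends measurably on $y$. The moment bound and tightness give $F(x)/x^{k-1}\to1$ as $x\to\infty$, so $Q_t(y,\cdot)$ has mass one. Fubini's theorem and uniqueness of the representation give $Q_sQ_t=Q_{s+t}$. This is the dual semigroup.

**Step 5: uniqueness for $k\ge3$.** Fix $f=D^{-k}g$ with $0\le g\in C_c^\infty$, and fix a large $\lambda$. Put
$$u_\varepsilon=(\lambda-L_\varepsilon)^{-1}f=\int_0^\infty e^{-\lambda t}P_t^\varepsilon f\,dt.$$
By (10), $D^ku_\varepsilon\ge0$. Since $k\ge3$, the functions $u_\varepsilon,u_\varepsilon',u_\varepsilon''$ are nonnegative and nondecreasing. The uniform bound $u_\varepsilon\le Ce^{2x}$ therefore gives similar bounds on both derivatives.

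By Helly's theorem, a subsequence converges in $C^1_{\rm loc}$ to a function $u$ with $u''$ nondecreasing. The second derivatives converge outside a countable set, and there $\lambda u-Lu=f$.

Every term of this equation other than $au''$ is continuous. Hence the monotone function $u''$ is continuous on $\{a>0\}$, and the equation holds everywhere. Mollifications $u^\eta$ of $u$ thus satisfy $(\lambda-L)u^\eta\to f$ pointwise, dominated by $Ce^{2x}$.

By Dynkin's formula, every solution started at $x$ satisfies $\int_0^\infty e^{-\lambda t}Ef(X_t)\,dt=u(x)$. As $f$ and $\lambda$ vary, this determines the one-dimensional distributions. Uniqueness follows from [EK, Theorem 4.4.2], and existence was shown in Step 4. ∎
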